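\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\om}{\Omega}
\newcommand{\s}{\Sigma}
\newcommand{\smsh}{\wedge}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Homotopy Fixed Points in the Goodwillie Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
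The Segal conjecture describes the homotopy fixed points of the first
stage of the Goodwillie tower of the identity, and the Sullivan
conjecture describes those of its limit. We treat the stages in
between, answering a question of Nervo. For an odd sphere, after
$p$-completion, the space of pointed maps from $BC_p$ to the
$p^k$-th stage is $\om^\infty(BC_{p+}\smsh D_{p^k}S^m)$, where
$D_{p^k}$ is the top layer. More generally, for every finite group $G$
and every pointed finite $G$-complex, we resolve the homotopy fixed
points of each stage into explicit infinite loop spaces indexed by
$p$-subgroups. A uniform version of the Sullivan conjecture follows.
\end{abstract}

\maketitle

\section*{Introduction}

A sphere and its stabilization look very different to the classifying
space of the cyclic group $C_p$. By the Sullivan conjecture, proved by
Miller \cite{Mi}, the space $\map_*(BC_p,S^m)$ is weakly contractible.
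By the Segal conjecture, proved for $C_p$ by Lin and Gunawardena and in
general by Carlsson \cite{C1}, the space $\map_*(BC_p,QS^m)$ is the
$p$-completion of $Q(BC_{p+}\smsh S^m)$. The Goodwillie tower of the
identity starts at $QS^m$ and converges to $S^m$. In the final section
of \cite{N}, Nervo asks for the $C_p$-homotopy fixed points of its
$p^k$-th stages, the `approximation spheres', as a bridge between the
two theorems. We answer this question.

Write $I_n(X)$ for the $n$-th stage of the $p$-completed tower and
$D_n(X)$ for the spectrum of its $n$-th layer (see
Section~\ref{subsection:tower}).

\begin{thm}\label{thm:spheres}
Let $m\geq 1$ and $n=p^k$.
\begin{enumerate}[(a)]
\item If $m$ is odd, or $p=2$, or $k=0$, then
\[
\map(BC_p,I_nS^m)\simeq I_nS^m\times\om^\infty(BC_{p+}\smsh D_nS^m),
\]
and $\map_*(BC_p,I_nS^m)$ is equivalent to the second factor.
\item In the remaining cases,
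\[
\map_*(BC_p,I_nS^m)\simeq
\om^\infty\bigl(BC_{p+}\smsh(D_{2n/p}S^m\vee D_nS^m)\bigr).
\]
\end{enumerate}
\end{thm}

This comes from a theorem about arbitrary actions of an arbitrary
finite group $G$. For a $p$-subgroup $J\leq G$ and a real number
$t\geq1$, the Weyl group $W_J=N_G(J)/J$ acts on the poset
\[
\Po_J(t)=\{H\leq G\mid \mbox{$H$ is a $p$-group, $J<H$ and $[H:J]\leq t$}\}.
\]
Let $\Po_J(t)^\diamond$ be the unreduced suspension of its nerve, which
is $S^0$ if the poset is empty. With $(-)^\vee$ denoting the
Spanier--Whitehead dual, define
\[
\Lambda_n^{b,J}(X)=
\bigl((\Po_J(n/b)^\diamond)^\vee\smsh D_b(X^J)\bigr)_{hW_J}.
\]

\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $X$ be a pointed finite $G$-CW complex.
\begin{enumerate}[(a)]
\item The space $I_n(X)^{hG}$ is the top of a finite tower of principal
fibrations, natural in $X$, with one fiber
$\om^\infty\Lambda_n^{b,J}(X)$ for each $1\leq b\leq n$ and each
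conjugacy class of $p$-subgroups $J\leq G$.
\item If $G$ is a $p$-group, then the canonical map
$\iota:I_n(X^G)\to I_n(X)^{hG}$ has a natural retraction. The fiber of
the retraction has a tower as in (a) in which only the subgroups
$J\neq G$ appear.
\end{enumerate}
\end{thm}

For $n=1$ all the posets are empty, and we see the terms
$(\s^\infty X^J)_{hW_J}$ familiar from the Segal conjecture. For
$G=C_p$ the fibers in (b) are the spaces $\om^\infty D_b(X)_{hC_p}$ with
$n/p<b\leq n$. For a general $p$-group, the terms with $J\neq G$
disappear once $n/b$ is large, and we can say exactly when.

\begin{cor}\label{cor:uniform}
Let $G$ be a nontrivial finite $p$-group, let $s$ be the largest rank
of an elementary abelian subquotient of $G$, and let $1\leq b\leq n$.
Then $\iota:I_n(X^G)\to I_n(X)^{hG}$ induces an equivalence of
$b$-excisive approximations, as functors of the $G$-space $X$, if and
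only if $n\geq p^sb$. In that case $I_n(X)^{hG}\to I_b(X)^{hG}$ factors
naturally through $I_b(X^G)$. The map of towers
$\{I_n(X^G)\}\to\{I_n(X)^{hG}\}$ is an equivalence of pro-spaces.
\end{cor}

The two conjectures have been linked before. Carlsson \cite{C2}
deduced the generalized Sullivan conjecture from the Segal conjecture
by resolving a $G$-space by its iterated equivariant stabilizations,
and Burklund and Subramanian \cite{BS} have recently given another
deduction for $C_p$. Those results concern the limit of the tower. The
work closest to ours is that of Dotto \cite{Do}, who constructs a
genuine equivariant Goodwillie tower and expresses its layers through
partition complexes of finite $H$-sets, sorted by their number of
orbits. The same sorting occurs in Proposition~\ref{prop:layers} below.
What has to be determined here is how the contributions of different
layers cancel in a finite stage.

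We use both conjectures as input. After some preliminaries, we attach
to a functor of $G$-spaces one Taylor coefficient for each finite
$G$-set; these coefficients are determined by the values of the functor
on wedges of spheres. The proof of Theorem~\ref{thm:main} then has two
steps. The Segal conjecture shows that each coefficient of
$I_n(X)^{hG}$ is a limit of coefficients belonging to small subgroups,
and for those subgroups the Sullivan conjecture identifies the
coefficient. The last section contains an application to symmetric
products and some questions.

\section{Preliminaries}

We work in $\infty$-categories, so all limits, colimits and Kan
extensions are homotopy invariant. A space or spectrum is
\term{$c$-connective} if its homotopy groups vanish below degree $c$.
Function spectra are written $\Hom$. A \term{tower of principal
fibrations} with fibers $\om^\infty A_1,\dots,\om^\infty A_r$ is a
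sequence of fiber sequences $Y_i\to Y_{i-1}\to\om^\infty\s A_i$ with
$Y_0=*$.

\subsection{The Completed Goodwillie Tower}\label{subsection:tower}

Let $P_n$ denote $n$-excisive approximation \cite{Go}. On pointed
finite complexes we define $I_n$ to be $P_n$ of the Bousfield--Kan
completion functor $X\mapsto X\pc$.

The $k$-th derivative of the identity is the dual of a finite pointed
$\s_k$-complex $\K_k$ of dimension $k-1$, the doubly suspended
partition complex \cite{J,AM}. Put
\[
\partial_k=(\K_k^\vee)\pc
\qquad\mbox{and}\qquad
D_k(X)=(\partial_k\smsh X^{\smsh k})_{h\s_k}.
\]
On bounded below spectra of finite type, $p$-completion is the smash
product with the Moore spectrum of $\mathbb{Z}_p$. It therefore
commutes with the homotopy orbits appearing here and below, and we move
it past them without comment.

For connected $X$, the stages of the ordinary Goodwillie tower are
connected nilpotent spaces of finite type, and completion preserves the
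principal fibrations joining them \cite{BK}. So the completion of the
$n$-th stage is $n$-excisive on connected complexes. It agrees with
$X\pc$ to order $n$, and hence it is $I_n(X)$. Polynomial functors are
determined by their values on suspensions, so for all $X$ we have
natural fiber sequences
\begin{equation}\label{eq:tower}
I_k(X)\longrightarrow I_{k-1}(X)\longrightarrow\om^\infty\s D_k(X),
\qquad I_0(X)=*.
\end{equation}
If $X$ is simply connected, then $X\pc\simeq\lim_nI_n(X)$.

We need the following calculation of Arone and Mahowald \cite{AM}.

\begin{thm}\label{thm:AM}
Let $m\geq1$. Then $D_b(S^m)\simeq*$ unless $b$ is a power of $p$, or
$m$ is even and $b$ is twice a power of $p$.
\end{thm}

\subsection{The Conjectures of Sullivan and Segal}

The first input is the generalized Sullivan conjecture \cite{C2,DMN,La}.

\begin{thm}\label{thm:Sullivan}
If $H$ is a finite $p$-group and $Y$ is a finite $H$-CW complex, then
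$(Y^H)\pc\to(Y\pc)^{hH}$ is an equivalence.
\end{thm}

Say that a genuine $G$-spectrum $N$ is \term{Segal} if
$N^H\to N^{hH}$ is an equivalence after $p$-completion for every
$H\leq G$. Segal spectra form a thick subcategory. Induction from a
subgroup agrees with coinduction, and so it preserves Segal spectra.

For a normal subgroup $\Pi$ of a finite group $A$, let $E(\Pi;A)$ be the
universal space for the family of subgroups that meet $\Pi$ trivially,
and let $B(\Pi;A)=E(\Pi;A)/\Pi$. The second input is the extension of
the Segal conjecture to these spaces, due to Lewis, May and McClure
\cite{LMM} for products and to May, Snaith and Zelewski \cite{MSZ} in
general.

\begin{thm}\label{thm:Segal}
If $A/\Pi$ is a $p$-group, then the $A/\Pi$-spectrum
$\s^\infty B(\Pi;A)_+$ is Segal.
\end{thm}

We use it in the following form.

\begin{lem}\label{lem:Segal}
Let $G$ be finite, let $\Gamma=G\times\s_k$, and let $\F$ be the family
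of $p$-subgroups of $\Gamma$ that meet $\s_k$ trivially. If $Z$ is a
finite genuine $\Gamma$-spectrum, then the $G$-spectrum
$N=(E\F_+\smsh Z)^{\s_k}$ is Segal. Its underlying spectrum with
$G$-action is $Z_{h\s_k}$.
\end{lem}

\begin{proof}
The last assertion follows from the Adams isomorphism \cite[II.7]{LMS}.
Suppose first that $G$ is a $p$-group. Since $N$ is exact in $Z$, we may
take $Z=\s^\infty\Gamma/A_+$. With $\Pi=A\cap\s_k$, the Adams
isomorphism identifies $N$ with the spectrum induced from
$\s^\infty B(\Pi;A)_+$ along $A/\Pi\leq G$, and
Theorem~\ref{thm:Segal} applies.

In general, let $Q$ be a Sylow $p$-subgroup of $H\leq G$. The composite
$S^0\to\s^\infty H/Q_+\to S^0$ of the transfer and the projection has
degree prime to $p$ on the geometric fixed points of every
$p$-subgroup of $H$. The geometric fixed points of $N$ vanish at all
other subgroups, so this composite induces a $p$-local self-equivalence
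of $N$. Hence $N^H\to N^{hH}$ is, after completion, a retract of
$N^Q\to N^{hQ}$.
\end{proof}

\subsection{Diagrams on Graded Categories}

Call a finite category $\E$ \term{graded} if its objects have integer
degrees which isomorphisms preserve and all other morphisms strictly
raise. For a functor $M:\E\to\Sp$ and an object $e$, set
\[
Q_eM=\cofib\Bigl(\colim_{e'\to e\ \mathrm{not\ invertible}}M(e')
\longrightarrow M(e)\Bigr).
\]
This is a spectrum with $\Aut(e)$-action, and it is exact in $M$. The
\term{free functor} on a spectrum $C$ with $\Aut(e)$-action is the left
Kan extension $(\E(e,-)_+\smsh C)_{h\Aut(e)}$.

The next lemma is standard. Part (c) is a version for spectra of the
description of higher limits by subgroup complexes in \cite{Gr}.

\begin{lem}\label{lem:graded}
Let $\E$ be graded and let $M:\E\to\Sp$.
\begin{enumerate}[(a)]
\item $M$ has a natural finite filtration whose quotients are the free
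functors on the $Q_eM$, one for each isomorphism class of objects.
\item If $M$ is free on $C$ at $e$, then $Q_eM\simeq C$, and
$Q_{e'}M\simeq*$ for $e'\not\cong e$.
\item Suppose $M$ vanishes off the isomorphism class of $e$, and let
$\Po$ be the category of noninvertible morphisms $e'\to e$. Then,
naturally in $M$,
\[
\lim_\E M\simeq\Hom(\Po^\diamond,M(e))^{h\Aut(e)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_d$ be the left Kan extension of the restriction of $M$ to the
objects of degree at most $d$. The cofiber of $M_{d-1}\to M_d$ is left
Kan extended from these objects. It vanishes in degrees below $d$, and
its value at an object $e$ of degree $d$ is $Q_eM$. So it is left Kan
extended from the groupoid of objects of degree $d$, which gives (a).
If $M$ is free at $e$, then $M_d$ is trivial for $d<\deg e$ and is $M$
otherwise, which gives (b).

For (c), apply (a) to the constant functor at the sphere spectrum, whose
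$Q_e$ is $\s^\infty\Po^\diamond$. The limit of $M$ is the spectrum of
maps from this functor to $M$, and only the filtration quotient at $e$
contributes to it.
\end{proof}

\section{Taylor Coefficients for Functors of $G$-Spaces}

From now on $G$ is a finite group, $\Or$ is its orbit category, and
$\C$ is the $\infty$-category of pointed finite $G$-CW complexes. A
\term{$p$-orbit} is an orbit whose isotropy groups are $p$-groups.

\subsection{Coefficients and Monomials}

We apply ordinary Goodwillie calculus to reduced functors $F$ from $\C$
to pointed spaces; see \cite{Go} and, for this generality,
\cite[\S6.1]{Lu}. There are natural fiber sequences
\begin{equation}\label{eq:Taylor}
P_bF\longrightarrow P_{b-1}F\longrightarrow\om^\infty\s L_bF,
\qquad L_bF(X)=M_bF(X,\dots,X)_{h\s_b},
\end{equation}
where $M_bF:\C^b\to\Sp$ is symmetric and multilinear. The functor $M_b$
preserves finite limits, and it is computed from the cross effect:
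\begin{equation}\label{eq:cross}
\pi_iM_bF(X_1,\dots,X_b)\cong
\colim_j\pi_{i+jb}\,\mathrm{cr}_bF(\s^jX_1,\dots,\s^jX_b).
\end{equation}
For a functor $F$ with values in spectra, we apply all this notation to
$\om^\infty F$.

By Elmendorf's theorem, $\C$ is the free pointed $\infty$-category with
finite colimits on $\Or$. A multilinear functor $\C^b\to\Sp$ is
therefore the same thing as a functor $\Or^b\to\Sp$. A symmetric one is
the same thing as a functor on the category $\Or_b=(\Or^b)_{h\s_b}$,
whose objects are the $G$-sets with $b$ orbits and whose morphisms are
the $G$-maps that are bijective on orbits. For
$S=\coprod_iG/J_i$, write
\[
X^{(S)}=(X^{\smsh S})^G=X^{J_1}\smsh\dots\smsh X^{J_b}.
\]
Then $L_bF$ is recovered as the coend
\begin{equation}\label{eq:coend}
L_bF(X)\simeq\int^{S\in\Or_b}X^{(S)}\smsh M_bF(S).
\end{equation}

The category $\Or_b$ is graded by $\deg S=-|S|$. We define the
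\term{coefficient} of $F$ at a $G$-set $S$ with $b$ orbits to be
\[
\partial_SF=Q_S(M_bF).
\]
It is a spectrum with $\Aut(S)$-action, and $\partial_S$ preserves
fiber sequences. The \term{monomial} at $S$ with coefficient $C$ is the
functor
\[
X\longmapsto(C\smsh X^{(S)})_{h\Aut(S)}.
\]

\begin{prop}\label{prop:monomials}
\begin{enumerate}[(a)]
\item The coefficient of this monomial at $S$ is $C$, and its other
coefficients vanish.
\item $L_bF$ has a natural finite filtration whose quotients are the
monomials with coefficients $\partial_SF$, for $S$ running through the
isomorphism classes in $\Or_b$.
\item If $F$ is $n$-excisive, then it is the top of a finite tower of
principal fibrations whose fibers are the infinite loop spaces of these
monomials, for $1\leq b\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Under \eqref{eq:coend}, the monomials are the homogeneous functors that
correspond to free functors on $\Or_b$. So (a) and (b) follow from
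Lemma~\ref{lem:graded}. For (c), refine the tower \eqref{eq:Taylor}
using (b): given a cofiber sequence $L'\to L\to L''$, the fiber of a map
$Y\to\om^\infty\s L$ is also the fiber of a map $Y''\to\om^\infty\s L'$,
where $Y''$ is the fiber of $Y\to\om^\infty\s L''$.
\end{proof}

\subsection{Reduction to Wedges of Spheres}

Let $\mathcal{W}_j$ be the collection of $G$-spaces $U_+\smsh S^j$,
where $U$ is a finite $G$-set. These wedges of spheres suffice to test
a map on coefficients.

\begin{lem}\label{lem:wedges}
Let $R$ be the fiber of a map $F\to F'$ of reduced functors. Suppose
there is a constant $c$ such that $R(Y)$ is $((b+1)j-c)$-connective for
all large $j$ and all $Y\in\mathcal{W}_j$. Then
$\partial_SF\to\partial_SF'$ is an equivalence for every $S$ with $b$
orbits.
\end{lem}

\begin{proof}
For orbits $O_1,\dots,O_b$, the space
$\mathrm{cr}_bR(\s^jO_{1+},\dots,\s^jO_{b+})$ is the total fiber of a
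$b$-cube of values of $R$ on $\mathcal{W}_j$. It is therefore
$((b+1)j-c-b)$-connective. By \eqref{eq:cross}, the fiber $M_bR$ of
$M_bF\to M_bF'$ vanishes on $\Or_b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We study all subgroups at once. For an orbit $O$, define functors on
$\C$ by
\[
E_n^O(X)=I_n(X^{(O)}),\qquad F_n^O(X)=\map(O,I_nX)^{hG},
\]
\[
D_k^O(X)=\Hom(O_+,D_kX)^{hG}.
\]
For $O=G/H$ these are $I_n(X^H)$, $I_n(X)^{hH}$ and $D_k(X)^{hH}$. All
three are contravariant in $O$. The inclusions of fixed points give a
map $\iota:E_n^O\to F_n^O$ that is natural in $O$ and compatible with
the towers in $n$. From \eqref{eq:tower} we get fiber sequences
\begin{equation}\label{eq:fixedtower}
F_k^O\longrightarrow F_{k-1}^O\longrightarrow\om^\infty\s D_k^O.
\end{equation}
The functor $F_n^O$ is reduced, and it is $n$-excisive because it is a
limit of $n$-excisive functors. Since $X\mapsto X^{(O)}$ preserves
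finite colimits, $E_n^O$ is also $n$-excisive, and for $b\leq n$ we have
$P_bE_n^O=E_b^O$ and $L_bE_n^O(X)=D_b(X^{(O)})$. We abbreviate
$E_n=E_n^{G/G}$ and $F_n=F_n^{G/G}$.

We begin with a single layer. A \term{$k$-block system} on a finite
$G$-set $S$ is an invariant partition $\mu$ into blocks of cardinality
$k$ such that the set of blocks $S/\mu$ is a $p$-orbit.

\begin{prop}\label{prop:layers}
The spectrum $D_k^O(X)$ has a finite filtration, natural in $O$ and
$X$, with one quotient
\[
\Bigl(\Hom\bigl(\Or(S/\mu,O)_+,C_\mu\bigr)\smsh X^{(S)}\Bigr)_{h\Aut(S,\mu)}
\]
for each isomorphism class of finite $G$-sets $S$ with a $k$-block
system $\mu$. Here $C_\mu$ is the $p$-completion of a finite
$(1-k)$-connective spectrum with $\Aut(S,\mu)$-action, and it does not
depend on $O$ or $X$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:Segal} to the finite genuine $\Gamma$-spectrum
$Z=\K_k^\vee\smsh X^{\smsh k}$, where $G$ acts trivially on $\K_k$ and
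diagonally on $X^{\smsh k}$. It shows that $D_k^O(X)$ is naturally the
completion of
\[
\Hom(O_+,E\F_+\smsh Z)^\Gamma .
\]
Filter $E\F$ by a chain of families, each obtained from the preceding
one by adding a single conjugacy class $(A)$. If the geometric fixed
points of a $\Gamma$-spectrum $T$ are concentrated at $(A)$, then
$T^\Gamma\simeq(\Phi^AT)_{hW_\Gamma A}$ naturally \cite[Ch.~V]{LMS}.
Geometric fixed points preserve suspension spectra, smash products and
duals of finite spectra. So the quotient belonging to $(A)$ is
\[
\Bigl(\Hom\bigl(O^A_+,(\K_k^A)^\vee\bigr)\smsh(X^{\smsh k})^A\Bigr)_{hW_\Gamma A}.
\]

A member $A$ of $\F$ is the graph of a homomorphism from a $p$-subgroup
$H\leq G$ to $\s_k$. It determines the $G$-set
$S=G\times_H\{1,\dots,k\}$, and the fibers of $S\to G/H$ form a
$k$-block system $\mu$. Conversely, $\Gamma/A$ is the set of blocks of
$\mu$ equipped with an ordering. These constructions are inverse
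equivalences between the groupoid of $\Gamma$-orbits with isotropy in
$\F$ and the groupoid of pairs $(S,\mu)$. Under them,
\[
W_\Gamma A=\Aut(S,\mu),\qquad O^A=\Or(S/\mu,O),\qquad
(X^{\smsh k})^A=X^{(S)}.
\]
Take $C_\mu=((\K_k^A)^\vee)\pc$. It is $(1-k)$-connective because
$\dim\K_k\leq k-1$.
\end{proof}

Each quotient in Proposition~\ref{prop:layers} is a monomial at $S$,
with coefficient induced from $\Aut(S,\mu)$ to $\Aut(S)$. Forgetting
the action of $\Aut(S)$, Proposition~\ref{prop:monomials}(a) gives the
following.

\begin{cor}\label{cor:cofree}
For each $S$, the functor $O\mapsto\partial_SD_k^O$ has a finite
filtration whose quotients have the form
$O\mapsto\Hom(\Or(T,O)_+,C)$, where $C$ is a spectrum and $T$ is a
$p$-orbit of cardinality $|S|/k$. \qed
\end{cor}

Now fix $n$ and a $G$-set $S$ with $b$ orbits, where $1\leq b\leq n$.
Let $\U\subseteq\Or$ be the full subcategory of $p$-orbits $O$ such that
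\[
|O|\geq|S|/n .
\]
The next two lemmas show that $\U$ is large enough to see the layers
with $k\leq n$, and too small to see any of the others.

\begin{lem}\label{lem:descent}
The restriction maps induce an $\Aut(S)$-equivariant equivalence
\[
\partial_SF_n\longrightarrow\lim_{O\in\U^\op}\partial_SF_n^O .
\]
\end{lem}

\begin{proof}
The map is equivariant by naturality, so we may ignore the action. Let
$\mathcal{R}$ be the class of functors $M:\Or^\op\to\Sp$ for which
$M(G/G)\to\lim_{\U^\op}M$ is an equivalence. It is closed under limits,
shifts and extensions. If $T\in\U$, then $\mathcal{R}$ contains
$\Hom(\Or(T,-)_+,C)$, because the corepresentable functor $\Or(T,-)$
has contractible colimit over $\U$. By Corollary~\ref{cor:cofree},
$\mathcal{R}$ contains $O\mapsto\partial_SD_k^O$ for every $k\leq n$.
Now apply $\partial_S$ to \eqref{eq:fixedtower} and induct on $k$.
\end{proof}

\begin{lem}\label{lem:compare}
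For $O\in\U$, the map $\iota$ induces an equivalence
$\partial_SE_n^O\to\partial_SF_n^O$.
\end{lem}

\begin{proof}
Write $g=|G|$ and choose an integer $q\geq\max(n,bg)$. Put
$E_\infty^O=\lim_kE_k^O$ and $F_\infty^O=\lim_kF_k^O$, and consider the
commutative diagram
\[
\begin{array}{ccccc}
\partial_SE_\infty^O&\longrightarrow&\partial_SE_q^O&\longrightarrow&\partial_SE_n^O\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\partial_SF_\infty^O&\longrightarrow&\partial_SF_q^O&\longrightarrow&\partial_SF_n^O .
\end{array}
\]
We show that the left vertical map and all four horizontal maps are
equivalences.

Let $O=G/H$ and $Y\in\mathcal{W}_j$ with $j\geq2$. Both $Y$ and $Y^H$
are simply connected, so $E_\infty^O(Y)\to F_\infty^O(Y)$ is the map
$(Y^H)\pc\to(Y\pc)^{hH}$. Since $H$ is a $p$-group, this is an
equivalence by Theorem~\ref{thm:Sullivan}. Lemma~\ref{lem:wedges} then
applies to the left vertical map.

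The upper right map is an equivalence because $b\leq n$. If $k>n$, an
orbit of cardinality $|S|/k$ is smaller than $O$, so it has no map to
$O$. Thus $\partial_SD_k^O\simeq*$ by Corollary~\ref{cor:cofree}, and
the lower right map is an equivalence by \eqref{eq:fixedtower}.

For the two remaining maps, let $Y\in\mathcal{W}_j$ with $j>g$. If a
$G$-set $S'$ has $b'$ orbits and carries a $k$-block system, then
$k\leq|S'|\leq b'g$. The space $Y^{(S')}$ is a wedge of $jb'$-spheres,
so the corresponding quotient in Proposition~\ref{prop:layers} has
connectivity at least $jb'+1-k>b'(j-g)$. Therefore
\[
D_k^O(Y)\quad\mbox{is}\quad\lceil k/g\rceil\,(j-g)\mbox{-connective.}
\]
This bound tends to infinity with $k$, and it is at least $(b+1)(j-g)$
when $k>q$. By \eqref{eq:fixedtower}, the fiber of
$F_\infty^O(Y)\to F_q^O(Y)$ is $(b+1)(j-g)$-connective. The same is true
of the fiber of $E_\infty^O(Y)\to E_q^O(Y)$, since $D_k(Y^H)$ is
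$(k(j-1)+1)$-connective. Lemma~\ref{lem:wedges} finishes the proof.
\end{proof}

These two lemmas determine the coefficients.

\begin{prop}\label{prop:coefficients}
The coefficient $\partial_SF_n$ vanishes unless $S$ is a union of $b$
copies of one $p$-orbit $G/J$. In that case
\[
\partial_SF_n\simeq
\Aut(S)_+\smsh_{W_J\times\s_b}
\bigl((\Po_J(n/b)^\diamond)^\vee\smsh\partial_b\bigr),
\]
where $W_J$ is embedded diagonally in $\Aut(S)=W_J\wr\s_b$. The monomial
with this coefficient is $\Lambda_n^{b,J}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:descent} and \ref{lem:compare}, $\partial_SF_n$ is
the limit over $\U^\op$ of the functor $M(O)=\partial_SE_n^O$. Write
$bO$ for the union of $b$ copies of $O$. The layer
\[
L_bE_n^O(X)=(\partial_b\smsh X^{(bO)})_{h\s_b}
\]
is the monomial at $bO$ with coefficient
$\Aut(bO)_+\smsh_{\s_b}\partial_b$. The action of $\Aut(O)$ on the
layer comes from right multiplication on this coefficient by the
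diagonal subgroup $\Aut(O)\leq\Aut(bO)$, which commutes with $\s_b$. In
particular, $M(O)\simeq*$ unless $S\cong bO$. This proves the first
assertion.

Suppose $S=b(G/J)$ with $J$ a $p$-group. The orbit $G/J$ lies in $\U$
because $b\leq n$, and $M$ is concentrated on its isomorphism class. The
category $\U^\op$ is graded by cardinality. A proper quotient $G/H$ of
$G/J$ lies in $\U$ exactly when $H$ is a $p$-group and
$[H:J]\leq n/b$. So Lemma~\ref{lem:graded}(c) gives
\[
\partial_SF_n\simeq
\Bigl((\Po_J(n/b)^\diamond)^\vee\smsh
\bigl(\Aut(S)_+\smsh_{\s_b}\partial_b\bigr)\Bigr)^{hW_J}.
\]
The group $W_J$ acts freely on $\Aut(S)/\s_b$, so the spectrum inside
the outer parentheses is induced as a $W_J$-spectrum. Hence the norm map
from its homotopy orbits to its homotopy fixed points is an equivalence.
The norm is $\Aut(S)$-equivariant by naturality, and the stated formula
follows. Smashing with $X^{(S)}=(X^J)^{\smsh b}$ and taking homotopy
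orbits under $\Aut(S)$ gives $\Lambda_n^{b,J}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:monomials}(c) and
\ref{prop:coefficients}.

For (b), let $G$ be a $p$-group. The only nonzero coefficients of $E_n$
are at trivial $G$-sets $S$ with $|S|\leq n$. For such $S$ the orbit
$G/G$ lies in $\U$, so $\partial_S\iota$ is an equivalence by
Lemma~\ref{lem:compare}. It follows that, for $b\leq n$,
\begin{equation}\label{eq:cofiber}
\mbox{$\cofib(L_bE_n\to L_bF_n)$ is filtered with quotients
$\Lambda_n^{b,J}$, $J\neq G$.}
\end{equation}

Let $V$ be the reduced real regular representation of $G$. For a
functor $F$ on $\C$, put
\[
\Psi F(X)=\colim_iF(X\smsh S^{iV}).
\]
The construction $\Psi$ commutes with finite limits and with
$\om^\infty$. Since $V^G=0$, the map $E_n\to\Psi E_n$ is an equivalence.
If $J\neq G$, then $V^J\neq0$, so the connectivity of
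$\Lambda_n^{b,J}(X\smsh S^{iV})$ tends to infinity with $i$. Thus
$\Psi\Lambda_n^{b,J}\simeq*$. By \eqref{eq:cofiber} and induction along
\eqref{eq:Taylor}, the map $\Psi\iota$ is an equivalence. So
\[
F_n\longrightarrow\Psi F_n\simeq\Psi E_n\simeq E_n
\]
is a natural retraction of $\iota$. Its fiber is $n$-excisive, and the
layers of the fiber are the cofibers in \eqref{eq:cofiber}.
Proposition~\ref{prop:monomials}(c) supplies the tower.
\end{proof}

\section{Proofs of Theorem \ref{thm:spheres} and Corollary \ref{cor:uniform}}

For $G=C_p$, the poset $\Po_1(n/b)$ is empty if $n<pb$ and is a point
otherwise. So \eqref{eq:cofiber} becomes
\begin{equation}\label{eq:Cp}
\cofib(L_bE_n\to L_bF_n)(X)\simeq
\begin{cases}
D_b(X)_{hC_p}&\mbox{if $n/p<b\leq n$,}\\
*&\mbox{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:product}
Let $X$ be a pointed finite $C_p$-complex such that $D_b(X)\simeq*$ for
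$n/p<b<n$. Then
\[
I_n(X)^{hC_p}\simeq I_n(X^{C_p})\times\om^\infty\bigl(D_n(X)_{hC_p}\bigr).
\]
\end{prop}

\begin{proof}
The map $\iota$ gives a commutative square
\[
\begin{array}{ccc}
P_{n-1}E_n(X)&\longrightarrow&\om^\infty\s L_nE_n(X)\\
\big\downarrow&&\big\downarrow\\
P_{n-1}F_n(X)&\longrightarrow&\om^\infty\s L_nF_n(X)
\end{array}
\]
whose horizontal fibers are $E_n(X)$ and $F_n(X)$. By \eqref{eq:Cp} and
the hypothesis, the left map is an equivalence. By
Theorem~\ref{thm:main}(b) and \eqref{eq:Cp}, the right map is the
inclusion of a factor, and the other factor is
$\om^\infty\s D_n(X)_{hC_p}$. The bottom map therefore has trivial
component in that other factor, and its fiber is the stated product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Restrict to spaces $X$ with trivial $C_p$-action. The inclusion of these
spaces in $\C$ preserves finite colimits, so restriction commutes with
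forming Taylor towers. Evaluation at the basepoint of $BC_p$ is a
natural retraction of $\iota$, with fiber $R(X)=\map_*(BC_p,I_nX)$. So
$R$ is $n$-excisive, and by \eqref{eq:Cp} its only layers are the
spectra $BC_{p+}\smsh D_b(X)$ with $n/p<b\leq n$.

Now take $X=S^m$ and $n=p^k$. In case (a), Theorem~\ref{thm:AM} leaves
only $b=n$. This identifies $R(S^m)$, and
Proposition~\ref{prop:product} gives the product decomposition.

In case (b), $p$ is odd, and Theorem~\ref{thm:AM} leaves $b=2n/p$ and
$b=n$. Write
\[
A=BC_{p+}\smsh D_{2n/p}S^m\qquad\mbox{and}\qquad B=BC_{p+}\smsh D_nS^m .
\]
Then $R(S^m)$ is the fiber of a map
$\kappa:\om^\infty A\to\om^\infty\s B$ that is natural for pointed
self-maps of $S^m$. Let $r$ be a reflection of $S^m$ fixing the
basepoint. The reduced homology of $(S^m)^{\smsh b}$ is concentrated in
one degree, so $r$ acts on the mod $p$ homology of $D_bS^m$ by
$(-1)^b$. Hence $1+r$ is a self-equivalence of $A$ and $1-r$ is a
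self-equivalence of $B$. Since $(1+r)(1-r)=0$, we get $r\simeq1$ on $A$
and $r\simeq-1$ on $B$. Naturality gives $\kappa\simeq-\kappa$. As $2$
acts invertibly on $B$, the map $\kappa$ is null, and
$R(S^m)\simeq\om^\infty(A\vee B)$.
\end{proof}

For the corollary we need to know when our posets are contractible.

\begin{lem}\label{lem:poset}
Let $J$ be a proper subgroup of a finite $p$-group $G$, and let $r$ be
the largest rank of an elementary abelian subgroup of $W_J$. If
$t\geq p^r$, then $\Po_J(t)$ is contractible. If $1\leq t<p^r$, then
$\Po_J(t)^\diamond$ has nonzero reduced mod $p$ homology.
\end{lem}

\begin{proof}
We use two results of Quillen \cite{Q}: the fiber lemma for posets, and
the contractibility of the poset of nontrivial elementary abelian
subgroups of a nontrivial $p$-group.

Let $\mathcal{A}\subseteq\Po_J(t)$ consist of those $H\leq N_G(J)$ for
which $H/J$ is elementary abelian. For $H\in\Po_J(t)$, the members of
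$\mathcal{A}$ below $H$ correspond to the nontrivial elementary abelian
subgroups of the nontrivial $p$-group $N_H(J)/J$. So the inclusion of
$\mathcal{A}$ is a homotopy equivalence.

If $t\geq p^r$, then $\mathcal{A}$ is the poset of all nontrivial
elementary abelian subgroups of $W_J\neq1$, and it is contractible.
Otherwise $p^i\leq t<p^{i+1}$ for some $0\leq i<r$. If $i=0$, then
$\mathcal{A}$ is empty. If $i>0$, then $\mathcal{A}$ has dimension
$i-1$ and contains the Tits building of $\mathbb{F}_p^{\,i+1}$. The
building carries a nonzero reduced mod $p$ cycle of dimension $i-1$,
which cannot bound in $\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The integer $s$ is the maximum of the ranks $r$ in
Lemma~\ref{lem:poset} over all $J\neq G$. If $n\geq p^sb$, then
$\Lambda_n^{b',J}\simeq*$ for all $b'\leq b$ and all $J\neq G$, so
$P_b\iota$ is an equivalence by \eqref{eq:cofiber}. If $n<p^sb$, choose
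$J$ with $r=s$ and let $S=b(G/J)$. Then $\partial_SE_n$ vanishes, while
$\partial_SF_n$ does not, by Proposition~\ref{prop:coefficients} and
Lemma~\ref{lem:poset}.

Suppose again that $n\geq p^sb$. The functors $E_b$ and $F_b$ are
$b$-excisive and $E_n\to F_n$ is a $P_b$-equivalence. So the square
\[
\begin{array}{ccc}
E_n&\longrightarrow&E_b\\
\big\downarrow&&\big\downarrow\\
F_n&\longrightarrow&F_b
\end{array}
\]
has a contractible space of diagonal fillers $F_n\to E_b$. This gives
the factorization, and the fillers for $n=p^sb$ define an inverse to
$\iota$ as a map of pro-spaces.
\end{proof}

\section{Discussion}

\subsection{Remarks on the Proof}

For $G=C_p$, formula \eqref{eq:Cp} says that $D_b(X)_{hC_p}$ enters the
homotopy fixed points at stage $b$ of the tower and is cancelled at
stage $pb$. For larger groups the cancellation takes several steps. If
$G=C_p\times C_p$, the term with $J=1$ is $D_b(X)_{hG}$ for
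$b\leq n<pb$. It is a wedge of $p$ copies of $\s^{-1}D_b(X)_{hG}$ for
$pb\leq n<p^2b$, and it vanishes from then on. The fixed points of the
partition complexes are known \cite{AB}, but the proof did not need
them. It used only the dimension of $\K_k$.

Theorem~\ref{thm:Sullivan} was applied only to wedges of spheres whose
summands are permuted by the group. Passing to the limit in
Corollary~\ref{cor:uniform} returns it for every pointed finite
$G$-complex $X$ such that $X$ and $X^G$ are simply connected.

By Theorem~\ref{thm:AM}, Proposition~\ref{prop:product} also applies,
with $n=p^k$, to the sphere $S^V$ of any nonzero real representation of
$C_p$ for which $\dim V$ is odd or $p=2$.

\subsection{Symmetric Products and Some Questions}

Nervo observed that for the circle his question leads to one about the
symmetric product spectra $\mathrm{SP}^{p^k}$ of the sphere spectrum,
which we localize at $p$. Theorem~\ref{thm:spheres} gives the following.

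\begin{cor}
For $k\geq1$ and $i\geq2k$,
\[
[\s^i\s^\infty BC_p,\mathrm{SP}^{p^k}]\cong
\pi_i\bigl(BC_{p+}\smsh\mathrm{SP}^{p^k}/\mathrm{SP}^{p^{k-1}}\bigr).
\]
\end{cor}

\begin{proof}
By \cite[Thm.~C]{N}, the spaces $\om I_{p^k}S^1$ and
$\om^{\infty+2k}\mathrm{SP}^{p^k}$ have equivalent basepoint
components; completion does not affect these, as their homotopy groups
are finite $p$-groups. So the group on the left is
$\pi_{i-2k+1}\map_*(BC_p,I_{p^k}S^1)$. Now use
Theorem~\ref{thm:spheres}(a) and the equivalence
$D_{p^k}S^1\simeq\s^{1-2k}\mathrm{SP}^{p^k}/\mathrm{SP}^{p^{k-1}}$ of
Arone and Dwyer \cite{AD}.
\end{proof}

Three questions remain open.
\begin{enumerate}
\item Is $L_bF_n$ always the wedge of the functors $\Lambda_n^{b,J}$, as
the tom Dieck splitting shows it is for $n=1$?
\item In Theorem~\ref{thm:spheres}(b), is the free mapping space the
product of $I_nS^m$ and the pointed mapping space?
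\item What replaces Theorem~\ref{thm:main} when $G$ is a torus?
\end{enumerate}

\end{document}
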